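# Pre-Bloch groups of semilocal rings with small residue fields, and the refined Bloch group of $\mathbb Z/2^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchinson recently gave presentations of the refined pre-Bloch group of a local ring with residue field $\mathbb F_2$ or $\mathbb F_3$. We extend both results to semilocal rings. In the case of $\mathbb F_2$ our relations are shorter, and only the residue fields $\mathbb F_3,\mathbb F_4,\mathbb F_5$ are excluded; each exclusion is necessary. We then solve the presentation for $\mathbb Z/2^n$. For every $n\ge3$, the refined Bloch group of $\mathbb Z/2^n$ is cyclic of order $3\cdot2^{n-3}$.

## 1. Introduction

Let $A$ be a commutative ring. A *point* is a unimodular row in $A^2$, taken up to units. We write $a=(a,1)$, $1/a=(1,a)$ and $\infty=1/0$. Points $x,y$ are *adjacent* if their determinant $|xy|$ is a unit. Let $Y=Y(A)$ be the clique complex of this graph, let $L_j$ be the free abelian group on its ordered $j$-simplices, and let $Z=\ker(d\colon L_2\to L_1)$.

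Following Cuitun Coronado and Hutchinson [CH], the *refined pre-Bloch group* and the *pre-Bloch group* are the coinvariants
$$\mathcal{RP}(A)=Z_{\mathrm{SL}_2(A)},\qquad \mathcal P(A)=Z_{\mathrm{GL}_2(A)}.$$
The first is a module over $R=\mathbb Z[A^\times/A^{\times2}]$, where $\langle u\rangle$ denotes the square class of $u$. For local $A$, the *refined Bloch group* $\mathcal{RB}(A)$ is the image of the natural map $H_3(\mathrm{SL}_2(A),\mathbb Z)\to\mathcal{RP}(A)$. We put
$$\langle x,y,z\rangle=\big\langle |xy|\,|yz|\,|zx|\big\rangle,\qquad \operatorname{cr}(x,y,z,w)=\frac{|xz|\,|yw|}{|xw|\,|yz|}.$$

### Previous results

- The classical five-term presentation of $\mathcal{RP}(A)$ holds when $L_\bullet$ is acyclic up to degree 3. This includes local rings whose residue field has at least four elements [CH].
- Hutchinson gave a presentation for local rings with residue field $\mathbb F_2$ [H1, Theorem 6.10], using cycles carried by octahedra. For general rings mapping onto $\mathbb F_2$ he obtained the exact sequence (F2) below, which leaves the term $H_2(Y)$ undetermined.
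- He subsequently gave a presentation for local rings with residue field $\mathbb F_3$ [H2].
- The rings $\mathbb Z/2^n$ were treated for $n\le3$ in [CH] and [H1]. In each of these cases $\mathcal{RB}\cong\mathbb Z/3$.

### New results

Our presentations include Hutchinson's generators $D$ and $\psi_i(u)$, for $i=1,2$ and $u\in A^\times$, with his relations
$$\begin{gathered}3D=0,\qquad \langle-1\rangle D=D,\qquad \psi_1(u)-\psi_2(u)=(\langle u\rangle-1)D,\\ \psi_i(uv)=\psi_i(u)+\langle u\rangle\psi_i(v),\qquad \langle-1\rangle\psi_i(u)=\psi_i(u^{-1}).\end{gathered}\tag{R0}$$
Call $(a,b,u)\in A^3$ *admissible* if $u,\ 1-a,\ 1-b,\ 1-ab,\ 1-au,\ u-b$ are all units. For such a triple put
$$\theta_1(a,b,u)=\langle(1-a)(1-b)(1-ab)\rangle\,\psi_1\!\left(\frac{(1-a)(u-b)}{(1-au)(1-b)}\right),$$
$$\theta_2(a,b,u)=\langle u-b\rangle\,\psi_2\!\left(\frac{1-au}{1-ab}\right).$$

**Theorem 1.** *Let $A$ be a semilocal ring with at least one residue field $\mathbb F_2$ and no residue field of order $3$, $4$ or $5$. The $R$-module $\mathcal{RP}(A)$ is generated by $D$, the $\psi_i(u)$, and symbols $\{a,b,u\}$ for admissible triples. A complete set of relations is (R0) together with*
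$$\{a,b,v\}=\{a,b,u\}+\langle u\rangle\{au,\,b/u,\,v/u\},\tag{R1}$$
$$\{a,b,u\}+\langle-1\rangle\{b,a,u^{-1}\}=\theta_1(a,b,u)-\theta_1(a,0,u)-\theta_1(0,b,u)+\theta_1(0,0,u),\tag{R2}$$
$$\{a,b,u\}+\langle-1\rangle\{\tfrac a{a-1},1-u,1-b\}=\theta_2(a,b,u)-\theta_2(a,b,1)-\theta_2(a,0,u)+\theta_2(a,0,1),\tag{R3}$$
*for all admissible $(a,b,u)$ and $(a,b,v)$.*

*The conclusion fails for $A=\mathbb F_2\times\mathbb F_q$ for each of $q=3,4,5$.*

This covers all local rings with residue field $\mathbb F_2$ and all finite products of them. It also covers $\mathbb Z/2^nm$ for $n\ge1$ and $m$ prime to 30, and the corresponding semilocalizations of $\mathbb Z$.

For local rings the generators are those of [H1], and (R1) is relation (g) there. Relations (e) and (f) of [H1] each involve five octahedra and an auxiliary unit. They are replaced by (R2) and (R3), which involve two octahedra and no auxiliary parameter.

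**Corollary 2.** *For $A$ as in Theorem 1,*
$$\mathcal P(A)\cong\mathbb Z/3\ \oplus\ A^\times/A^{\times2}\ \oplus\ H_2(Y)_{\mathrm{GL}_2(A)}.$$

The same method extends the result of [H2].

**Theorem 3.** *Let $A$ be semilocal. Suppose that one maximal ideal has residue field $\mathbb F_3$ and that all others have residue fields with at least $7$ elements. Then $\mathcal{RP}(A)$ is generated by $D$, the $\psi_i(u)$, and symbols $[x]$ with $x(1-x)\in A^\times$. A complete set of relations is (R0) together with*
$$\begin{gathered}{}[x]+\langle-1\rangle[x^{-1}]=\psi_1(x),\qquad [x]+\langle-1\rangle[1-x]=D+\psi_1(1-x^{-1}),\\ [x]+\langle x\rangle[x^{-1}]=\langle x-1\rangle\psi_2(x),\end{gathered}$$
$$\sum_{i,j,k,l\in\{0,1\}}(-1)^{i+j+k+l}\langle x_i,y_j,z_k\rangle\,[\operatorname{cr}(x_i,y_j,z_k,w_l)]=0.$$
*The last relation is imposed whenever all sixteen $(x_i,y_j,z_k,w_l)$ are $3$-simplices.*

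For $\mathbb Z/2^n$ the presentation has $(2^{n-1}-1)^3$ nondegenerate octahedral generators. We show that three suffice, and we determine the group completely. Put $\beta_a=\{a,2,3\}$.

**Theorem 4.** *For every $n\ge3$,*
$$\mathcal{RP}(\mathbb Z/2^n)=\mathbb Z\,\psi_1(3)\oplus\mathbb Z\,\beta_2\oplus\mathbb Z\,\beta_4\oplus(\mathbb Z/2)\,\psi_1(-1)\oplus(\mathbb Z/3)\,D\oplus(\mathbb Z/2^{n-3})\,\beta_8,$$
$$\mathcal{RB}(\mathbb Z/2^n)=(\mathbb Z/3)\,D\oplus(\mathbb Z/2^{n-3})\,\beta_8,$$
$$\mathcal P(\mathbb Z/2^n)\cong\mathbb Z/3\oplus(\mathbb Z/2)^3\oplus\mathbb Z/2^{n-2}.$$

So the previously computed cases $n\le 3$ are exactly those in which $\mathcal{RB}(\mathbb Z/2^n)$ has no 2-torsion.

## 2. Preliminaries

The group $G=\mathrm{GL}_2(A)/A^\times$ acts on points by fractional linear transformations, and it acts simply transitively on ordered triangles. The element taking $(\infty,0,1)$ to $(x,y,z)$ has determinant class $\langle x,y,z\rangle$. If $w$ is adjacent to $x$ and $y$, this element takes $\operatorname{cr}(x,y,z,w)$ to $w$.

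Let $\lambda\colon\mathcal{RP}(A)\to(L_2)_{\mathrm{SL}_2}=R$ be induced by $(x,y,z)\mapsto\langle x,y,z\rangle$, and put $\mathcal{RP}_1(A)=\ker\lambda$. Exchanging two vertices multiplies $\langle x,y,z\rangle$ by $\langle-1\rangle$.

Let $Z^{\rm or}$ be the group of oriented simplicial 2-cycles of $Y$, and let $S=\ker(Z\to Z^{\rm or})$. This is the module $Z_2(\Sigma_\bullet)$ of [H1]. Put
$$\Sigma_1^{xy}(z)=(x,y,z)+(y,x,z),\qquad\Sigma_2^{xy}(z)=(z,x,y)+(z,y,x).$$
By definition, $\psi_i(u)=\Sigma_i^{\infty0}(u)-\Sigma_i^{\infty0}(1)$ and $D=\Sigma_1^{\infty0}(1)-\Sigma_2^{\infty0}(1)$. Hence in $S_{\mathrm{SL}_2}$ we have
$$\begin{aligned}\Sigma_i^{xy}(w)-\Sigma_i^{xy}(z)&=\langle x,y,z\rangle\,\psi_i(\operatorname{cr}(x,y,z,w)),\\ \Sigma_1^{xy}(z)-\Sigma_2^{xy}(z)&=\langle x,y,z\rangle D.\end{aligned}\tag{1}$$

We use the following known facts.

- **(F1)** For any $A$, the $R$-module $S_{\mathrm{SL}_2}$ is presented by $D$ and the $\psi_i(u)$, subject to (R0) [H1, Proposition 4.2].
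- **(F2)** If $A$ maps onto $\mathbb F_2$, then $S_{\mathrm{SL}_2}\to\mathcal{RP}(A)\to H_2(Y)_{\mathrm{SL}_2}\to0$ is exact [H1, Proposition 4.1].
- **(F3)** For local $A$, the sequence $0\to Z\to L_2\to L_1\to L_0\to\mathbb Z\to0$ is exact. So is $H_1(\mathrm{SL}_2,L_2)\to H_1(\mathrm{SL}_2,L_1)\to H_1(\mathrm{SL}_2,L_0)$. See [CH], or [H1, §2.3].
- **(F4)** $\mathcal{RB}(\mathbb Z/4)$ contains $D$ but not $\psi_1(-1)$ [H1, Corollary 7.3].

Since $Z/S$ embeds in $Z^{\rm or}$, we also have the following criterion.

> $(*)$ Let $S\to M\to Z$ be maps whose composite is the inclusion. If the induced map $M/S\to Z^{\rm or}$ is bijective, then $M\to Z$ is bijective.

## 3. A lemma on multicomplexes

Let $X$ be an $\mathbb N^r$-graded abelian group with commuting differentials $\partial_1,\dots,\partial_s$, where $s\le r$ and $\partial_i$ lowers the $i$-th index by one. All elements considered are homogeneous, and $\deg$ denotes total degree. Call $X$ *$N$-exact* if, for each $i$, every $\partial_i$-cycle of degree at most $N$ is a $\partial_i$-boundary.

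The following diagram chase is of the kind familiar from the $\partial\bar\partial$-lemma.

**Lemma 5.** *Suppose $X$ is $N$-exact.*

1. *$K=\ker\partial_1$ is $(N-1)$-exact for $\partial_2,\dots,\partial_s$.*
2. *If $\deg x\le N-s+1$ and $\partial_ix=0$ for all $i$, then $x\in\operatorname{im}(\partial_1\cdots\partial_s)$.*
3. *If $\deg x\le N$ and $\partial_1\cdots\partial_sx=0$, then $x\in\sum_i\operatorname{im}\partial_i$.*

*Proof.* (1) Let $x\in K$ satisfy $\deg x\le N-1$ and $\partial_jx=0$, with $j\ge2$. Write $x=\partial_jw$, and induct on the first index of $x$. If this index is zero, then $w\in K$.

Otherwise $\partial_1w$ is a $\partial_j$-cycle in $K$ with the same degree as $x$ and smaller first index. By induction $\partial_1w=\partial_jv$ with $v\in K$. Since $\deg v\le N$, we can write $v=\partial_1v'$. Then $w-\partial_jv'$ lies in $K$, and its image under $\partial_j$ is $x$.

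For (2) and (3) we induct on $s$. The case $s=1$ is the hypothesis.

(2) By (1) and induction, $x=\partial_2\cdots\partial_sy$ with $y\in K$. As $\deg y\le N$, we have $y\in\operatorname{im}\partial_1$.

(3) By (1) and induction, $\partial_1x=\sum_{j\ge2}\partial_jy_j$ with $y_j\in K$ of degree at most $N$. Write $y_j=\partial_1y_j'$. Then $x-\sum\partial_jy_j'$ lies in $K$, and hence in $\operatorname{im}\partial_1$. ∎

We combine this with the usual general position argument. Consider a graph with vertex set $V_1\sqcup\dots\sqcup V_s$ and no edges inside any colour class $V_i$. Let $X_{p_1,\dots,p_s}$ be the free abelian group on those elements of $V_1^{p_1}\times\dots\times V_s^{p_s}$ in which any two entries of different colours are adjacent. Repetitions and empty tuples are allowed. Let $\partial_i$ be the alternating sum of the omissions of an entry of colour $i$.

Suppose that, for each $i$, any set of at most $N$ vertices outside $V_i$ has a common neighbour in $V_i$. Then **$X$ is $N$-exact**. Indeed, once the entries of the other colours are fixed, the $\partial_i$-complex is the augmented complex of all tuples from the set of their common neighbours in $V_i$. That complex is exact whenever the set is nonempty.

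## 4. The presentations

Let $A$ be semilocal. Two points are adjacent exactly when their reductions differ at every maximal ideal. By the Chinese remainder theorem, the reductions of a point can be prescribed independently. If $|k|\ge7$, then $\mathbb P^1(k)$ has a point outside any given seven points.

### Octahedra

An *octahedron* is a triple of pairs of points $\mathbf x=(x_0,x_1)$, $\mathbf y=(y_0,y_1)$, $\mathbf z=(z_0,z_1)$ such that every $(x_i,y_j,z_k)$ is a triangle. The three pairs are its *axes*. It is *degenerate* if some axis has equal entries. Its cycle is
$$[\mathbf x;\mathbf y;\mathbf z]=(x_1-x_0)\otimes(y_1-y_0)\otimes(z_1-z_0)\in Z,$$
where $x\otimes y\otimes z$ means $(x,y,z)$. Expanding gives
$$[\mathbf x;\mathbf y;z_0,z_2]=[\mathbf x;\mathbf y;z_0,z_1]+[\mathbf x;\mathbf y;z_1,z_2],\tag{2}$$
$$[\mathbf x;\mathbf y;\mathbf z]+[\mathbf y;\mathbf x;\mathbf z]=\sum_{i,j}(-1)^{i+j}\big(\Sigma_1^{x_iy_j}(z_1)-\Sigma_1^{x_iy_j}(z_0)\big),\tag{3}$$
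$$[\mathbf x;\mathbf y;\mathbf z]+[\mathbf x;\mathbf z;\mathbf y]=\sum_{j,k}(-1)^{j+k}\big(\Sigma_2^{y_jz_k}(x_1)-\Sigma_2^{y_jz_k}(x_0)\big).\tag{4}$$

Let $M$ be the direct sum of $S$ and the free abelian group on octahedra, modulo (2)–(4). Put $\operatorname{Oct}(A)=M/S$. Thus $\operatorname{Oct}(A)$ is generated by octahedra, subject to additivity in each axis and to a change of sign when two axes are exchanged. Degenerate octahedra vanish in it.

**Proposition 6.** *For $A$ as in Theorem 1, the map $\operatorname{Oct}(A)\to Z^{\rm or}=H_2(Y)$ is an isomorphism.*

*Proof.* Let $\bar A$ be the product of the residue fields of order 2. Every edge of $Y(\bar A)$ lies in exactly one triangle. For a triangle $\tau$ of $Y(\bar A)$, let $Y_\tau\subset Y$ be the full subcomplex on the points that reduce to vertices of $\tau$. These three vertices give a 3-colouring of $Y_\tau$.

The complex $Y$ is 2-dimensional, and each of its edges and triangles lies in exactly one $Y_\tau$. Hence $H_2(Y)=\bigoplus_\tau H_2(Y_\tau)$. In terms of the multicomplex $X$ of $Y_\tau$,
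$$H_2(Y_\tau)=\{c\in X_{1,1,1}:\partial_1c=\partial_2c=\partial_3c=0\}.$$

The two entries of an axis complete a common edge to a triangle, so they have the same reduction to $\bar A$. Thus each octahedron lies in exactly one $Y_\tau$, and its axes can be put in colour order in exactly one way. So $\operatorname{Oct}(A)$ is the direct sum over $\tau$ of the groups
$$X_{2,2,2}\big/\big(\partial_1X_{3,2,2}+\partial_2X_{2,3,2}+\partial_3X_{2,2,3}\big).$$
The map from this group to $H_2(Y_\tau)$ is $\partial_1\partial_2\partial_3$. By the remarks opening this section, $X$ is 7-exact. The map is therefore surjective by Lemma 5(2) and injective by Lemma 5(3). ∎

### Proof of Theorem 1: the presentation

By Proposition 6 and $(*)$, we have $M\cong Z$ as $G$-modules. The group $G$ acts freely on octahedra, and each orbit contains exactly one octahedron with $(x_0,y_0,z_0)=(\infty,0,1)$. These are the octahedra
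$$\{a,b,u\}:=[\infty,1/a;\ 0,b;\ 1,u],\qquad (a,b,u)\text{ admissible}.$$
Take $\mathrm{SL}_2$-coinvariants, which is right exact, and use (F1). We obtain the stated generators, subject to (R0) and to the instances of (2)–(4) with $(x_0,y_0,z_0)=(\infty,0,1)$.

The maps $t\mapsto ut$, $t\mapsto1/t$ and $t\mapsto1-t$ give, respectively,
$$\begin{aligned}{}[\infty,1/a;\,0,b;\,u,v]&=\langle u\rangle\{au,b/u,v/u\},\\ [0,b;\,\infty,1/a;\,1,u]&=\langle-1\rangle\{b,a,u^{-1}\},\\ [\infty,1/a;\,1,u;\,0,b]&=\langle-1\rangle\{\tfrac a{a-1},1-u,1-b\}.\end{aligned}$$
By (1),
$$\Sigma_1^{1/a,\,b}(u)-\Sigma_1^{1/a,\,b}(1)=\theta_1(a,b,u),\qquad\Sigma_2^{b,u}(1/a)-\Sigma_2^{b,u}(\infty)=\theta_2(a,b,u).$$
So (2), (3) and (4) become (R1), (R2) and (R3). ∎

### Proof of Theorem 1: necessity of the exclusions

Let $A=\mathbb F_2\times\mathbb F_q$. If the presentation held, (F2) would give $\operatorname{Oct}(A)_{\mathrm{SL}_2}\cong H_2(Y)_{\mathrm{SL}_2}$. A nondegenerate octahedron projects to six distinct points of $\mathbb P^1(\mathbb F_q)$, so $\operatorname{Oct}(A)=0$ for $q=3,4$.

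**Case $q=3$.** Here $A^\times=\{\pm1\}$. Orient each triangle so that $\langle x,y,z\rangle=1$. Each edge lies in two triangles, which induce opposite orientations on it. So the sum of all triangles is a cycle. The sum of coefficients is an $\mathrm{SL}_2$-invariant functional that is nonzero on this cycle. Hence $H_2(Y)_{\mathrm{SL}_2}\ne0$.

**Case $q=4$.** The complex $Y(\mathbb F_4)$ is a 4-simplex, on which $\mathrm{SL}_2(\mathbb F_4)$ acts by even permutations. Its group of oriented 2-cycles is the free abelian group on the five coherently oriented facets, modulo their sum. Summing coefficients gives an invariant map $\varepsilon$ from this group to $\mathbb Z/5$.

Label the points $x_0,x_1,p_1,p_2,p_3$. The suspension of the loop $p_1p_2p_3$ with poles $x_0,x_1$ has $\varepsilon=\pm2$. In $Y(A)$, give the poles the first colour, and go twice round the loop while alternating the other two colours. The suspension of this hexagon is a 2-cycle whose projection has $\varepsilon=\pm4$. Again $H_2(Y)_{\mathrm{SL}_2}\ne0$.

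**Case $q=5$.** Since $\mathrm{SL}_2(A)$ is finite, $\lambda\otimes\mathbb Q$ is injective. The image of $\lambda$ lies in the augmentation ideal of $R$, which has rank one. For a nonsquare $u$ we have $\lambda\psi_1(u)=2(\langle u\rangle-1)\neq0$. So $H_2(Y)_{\mathrm{SL}_2}$ is finite by (F2).

A nondegenerate octahedron uses all six points of $\mathbb P^1(\mathbb F_5)$. Additivity therefore says only that degenerate octahedra vanish and that reversing an axis changes the sign. Thus $\operatorname{Oct}(A)$ has one summand $\mathbb Z$ for each unoriented nondegenerate octahedron.

Take one whose axes lie over $\{0,\infty\},\{\pm1\},\{\pm2\}$. These are the fixed pairs of the three involutions in the group $\{t\mapsto\pm t^{\pm1}\}$. Its stabilizer in $\mathrm{SL}_2(\mathbb F_2)\times\mathrm{PSL}_2(\mathbb F_5)$ is isomorphic to the stabilizer of this pairing in $\mathrm{PSL}_2(\mathbb F_5)$, which is the maximal subgroup $\mathrm{Alt}_4$. This group has no subgroup of index two, so it preserves the orientation. Hence $\operatorname{Oct}(A)_{\mathrm{SL}_2}$ is infinite. ∎

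### Proof of Corollary 2

Set all square classes equal to 1 in Theorem 1. Then $\psi_1=\psi_2$ is a homomorphism, and (R0) presents $\mathbb Z/3\oplus A^\times/A^{\times2}$. On the right of each of (R2) and (R3), the alternating product of the four arguments of $\psi_i$ is 1. Both right sides therefore vanish, and the presentation splits as a direct sum. The remaining summand is $\operatorname{Oct}(A)_{\mathrm{GL}_2}\cong H_2(Y)_{\mathrm{GL}_2}$. ∎

In particular, there is a homomorphism
$$\kappa\colon\mathcal{RP}(A)\to\mathbb Z/3\oplus A^\times/A^{\times2}$$
that sends $D$ to a generator of $\mathbb Z/3$, sends $\psi_i(u)$ to the class of $u$, and kills all octahedra.

### Proof of Theorem 3

Colour the points by their reductions in $\mathbb P^1(\mathbb F_3)$. The resulting multicomplex $X$ has $s=4$ and is 7-exact. The oriented 3-chains of $Y$ form the group $X_{1,1,1,1}$.

We first show that every oriented 2-cycle $c$ bounds. Write $c=c_1+\dots+c_4$, where $c_i$ omits colour $i$, and suppose $c_j=0$ for $j<i$. The cycle condition gives $\partial_jc_i=0$ for $j<i$, and trivially $\partial_ic_i=0$. By repeated use of Lemma 5(1), $\bigcap_{j<i}\ker\partial_j$ is 4-exact for $\partial_i$. So $c_i=\partial_iw$ for some $w\in X_{1,1,1,1}$ with $\partial_jw=0$ for $j<i$. Subtracting $\pm dw$ kills $c_i$ and keeps the earlier components zero. After four steps the cycle is zero.

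By Lemma 5(2), the oriented 3-cycles are generated by the sums
$$(x_1-x_0)\otimes(y_1-y_0)\otimes(z_1-z_0)\otimes(w_1-w_0).\tag{5}$$
Hence $Z^{\rm or}$ is the group of oriented 3-chains modulo these sums. The sums (5) are also cycles in $L_3$.

Let $M'$ be the quotient of $S\oplus L_3$ by the sums (5) and by the relations $t+s_it=d(t+s_it)$. Here $t$ is an ordered 3-simplex, $s_i$ exchanges its entries $i$ and $i+1$, and the right side is regarded as an element of $S$. Map $M'$ to $Z$ by the inclusion on $S$ and by $d$ on $L_3$. By $(*)$ this is an isomorphism.

The $G$-module $L_3$ is free on the simplices $t=(\infty,0,1,x)$; let $[x]$ be the class of $t$. The classes of $s_1t,s_2t,s_3t$ are $\langle-1\rangle[x^{-1}]$, $\langle-1\rangle[1-x]$ and $\langle x\rangle[x^{-1}]$. The three boundaries $d(t+s_it)$ are
$$\Sigma_1^{\infty0}(x)-\Sigma_1^{\infty0}(1),\qquad\Sigma_1^{01}(x)-\Sigma_2^{01}(\infty),\qquad\Sigma_2^{1x}(0)-\Sigma_2^{1x}(\infty).$$
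By (1), their classes are $\psi_1(x)$, $D+\psi_1(1-x^{-1})$ and $\langle x-1\rangle\psi_2(x)$. Taking coinvariants and using (F1) gives the theorem. ∎

## 5. Octahedra over $\mathbb Z/2^n$

Write $A_n=\mathbb Z/2^n$ and $\mathcal O_n=\operatorname{Oct}(A_n)_{\mathrm{SL}_2}$. Define $\mathcal O_\infty$ in the same way for the 2-adic integers $\mathbb Z_2$, and let $\nu$ be the 2-adic valuation.

For each of these rings the points fall into three residue classes $T_\infty,T_0,T_1$. By Proposition 6,
$$\operatorname{Oct}=H_2(Y)=I(T_\infty)\otimes I(T_0)\otimes I(T_1),\qquad I(T)=\ker(\mathbb Z[T]\to\mathbb Z).\tag{6}$$
So $\operatorname{Oct}(\mathbb Z_2)\to\operatorname{Oct}(A_n)$ is onto, and its kernel is generated by octahedra having an axis whose entries agree modulo $2^n$. The group $\mathrm{SL}_2(\mathbb Z_2)$ is transitive on points and maps onto $\mathrm{SL}_2(A_n)$. Therefore
$$\mathcal O_n=\mathcal O_\infty\big/\big([\infty,1/a;\mathbf y;\mathbf z]:a\in2^n\mathbb Z_2\big).\tag{7}$$
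Here $(\mathbf y;\mathbf z)$ runs over all *rectangles*, meaning quadruples in $\mathbb Z_2$ with $y_0\equiv y_1\not\equiv z_0\equiv z_1\pmod2$.

### A 2-adic volume

We integrate the classical invariant volume element on triples of points. This is an elementary substitute for Coleman's $p$-adic dilogarithm regulator [C], which we do not need.

**Proposition 7.** *There is a $\mathrm{GL}_2(\mathbb Z_2)$-invariant homomorphism $\operatorname{vol}\colon\mathcal O_\infty\to\mathbb Q_2$ such that, for nonzero $a\in4\mathbb Z_2$,*
$$\operatorname{vol}[\infty,1/a;\mathbf y;\mathbf z]\in4a\mathbb Z_2\qquad\text{and}\qquad\nu(\operatorname{vol}\beta_a)=\nu(a)+2.$$
*For $n\ge2$ it induces a homomorphism $\operatorname{vol}\colon\mathcal O_n\to\mathbb Q_2/2^{n+2}\mathbb Z_2$.*

*Proof.* We define
$$\operatorname{vol}[\mathbf x;\mathbf y;\mathbf z]=\int_{x_0}^{x_1}\!\int_{y_0}^{y_1}\!\int_{z_0}^{z_1}\frac{dx\,dy\,dz}{(x-y)(y-z)(z-x)}$$
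in the following sense. On $T_\infty,T_0,T_1$ use the coordinates $1/t$, $t$ and $t-1$, each of which ranges over $2\mathbb Z_2$. With $x=1/s$, the integrand becomes
$$\frac{ds\,dy\,dz}{(1-sy)(1-sz)(y-z)}.\tag{8}$$
So on a product of three distinct residue classes it has the form $f\,dt_1dt_2dt_3$ with $f\in\mathbb Z_2[[t_1,t_2,t_3]]$.

Termwise integration gives a series $F$, convergent on the open unit polydisc, with $\partial^3F/\partial t_1\partial t_2\partial t_3=f$. The integral is the alternating sum of $F$ over the eight corners. It does not depend on the choice of $F$, since every monomial in the difference of two choices omits a variable.

The integral is additive in each axis and changes sign when two axes are exchanged. In our coordinates, an element $g\in\mathrm{GL}_2(\mathbb Z_2)$ acts by substitutions from $2\mathbb Z_2+t\mathbb Z_2[[t]]$, which preserve convergence on the open unit polydisc. If $j(t)$ is the denominator of $g$, then
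$$g(x)-g(y)=\frac{\det g\cdot(x-y)}{j(x)j(y)},\qquad g'(x)=\frac{\det g}{j(x)^2}.$$
So the integrand is invariant under $g$. By the chain rule, so is the integral.

Expanding (8) in powers of $s$ gives
$$\operatorname{vol}[\infty,1/a;\mathbf y;\mathbf z]=\sum_{k\ge0}\frac{a^{k+1}}{k+1}J_k,$$
where $J_k$ is the double integral over $(\mathbf y;\mathbf z)$ of a power series with coefficients in $\mathbb Z_2$. Since $t^m/m\in2\mathbb Z_2$ for $t\in2\mathbb Z_2$ and $m\ge1$, we have $J_k\in4\mathbb Z_2$. If $4\mid a$ and $k\ge1$, then $a^{k+1}/(k+1)\in2a\mathbb Z_2$. Hence the volume lies in $4a\mathbb Z_2$ and is congruent to $aJ_0$ modulo $8a$.

A double primitive of $1/(y-z)$ is $(z-y)\log(z-y)$. Since $\log(\pm1)=0$, the rectangle $(0,2;1,3)$ has $J_0=-3\log3$. Moreover $\log3=\log(1-4)$ has valuation 2. This gives the valuation of $\operatorname{vol}\beta_a$. The last assertion follows from (7). ∎

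### Three generators

**Lemma 8.** *Let $\rho$ be an $\mathbb F_2$-valued function on rectangles that depends only on the entries modulo some $2^N$. Suppose $\rho$ is additive in each pair, symmetric in the two pairs, and invariant under $t\mapsto t+1$ and $t\mapsto9t$. Put $r(t)=\rho(0,2;t,t+2)$ for odd $t$. Then:*

1. *$\rho$ depends only on the entries modulo $16$;*
2. *$\rho$ is unchanged when $8$ is added to both odd entries;*
3. *if $r(1)=r(5)=0$, then $\rho=0$.*

*Proof.* We may assume $N\ge2$ and work with integer entries. By additivity, symmetry and translation invariance, every value of $\rho$ is a sum of values of $r$.

Choose, recursively, a function $f$ on the odd integers with $f(t+2)+f(t-2)=r(t)$. Since $r$ has period $2^N$, so does $f(t+2^N)+f(t)$. Hence $f$ has period $2^{N+1}$. When $\mathbf y$ is the even pair,
$$\rho(\mathbf y;\mathbf z)=\sum_{j,k}f(z_k-y_j),$$
because both sides are additive and they agree on the rectangles $(y,y+2;z,z+2)$.

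Put $e(t)=f(9t)+f(t)$. Invariance under multiplication by 9, applied to $(0,2;t,t+2)$, gives $e(t+2)=e(t-2)$. So $e$ has period 4, and
$$f(81t)+f(t)=e(9t)+e(t)=0.$$
The powers of 81 are dense in $1+16\mathbb Z_2$, so $f$ has period 16. This proves (1).

Now $9t\equiv t+8\pmod{16}$ for odd $t$. So $f(t+8)=f(t)+e(t)$, and therefore $r(t+8)=r(t)$. This proves (2).

Symmetry and translation invariance give $r(t)=r(-t)$. Thus $r(1)$ and $r(5)$ determine $r$, which proves (3). ∎

**Proposition 9.** *A homomorphism $\phi\colon\mathcal O_n\to\mathbb F_2$ that vanishes on $\beta_2,\beta_4,\beta_8$ is zero.*

*Proof.* Regard $\phi$ as a map on $\mathcal O_\infty$. Let $N$ be the least integer $\ge4$ such that $\phi$ factors through $\mathcal O_N$. Put $a=2^{N-2}$, and for $c\in2\mathbb Z_2$ define
$$\rho_c(\mathbf y;\mathbf z)=\phi[\infty,1/c;\mathbf y;\mathbf z].$$

The maps $t\mapsto t+1$ and $t\mapsto9t$ come from $\mathrm{SL}_2(\mathbb Z_2)$ and fix $\infty$. They send $1/a$ to $1/a'$, where $a'=a/(1+a)$ and $a'=a/9$ respectively. In both cases $a'\equiv a\pmod{2^N}$. So Lemma 8 applies to $\rho_a$.

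The map $g(t)=t/(1-at)$ also comes from $\mathrm{SL}_2(\mathbb Z_2)$, and it sends $1/c$ to $1/(c-a)$. Split the axis $(\infty,1/(c+a))$ at $1/a$ and apply $g$ to the second piece. This gives
$$\rho_{c+a}=\rho_a+\rho_c\circ g.\tag{9}$$
For $t\in\mathbb Z_2$ we have $g(t)\equiv t+at^2\pmod{16}$. So, modulo 16, $g$ fixes even entries and adds $a$ to odd entries.

Suppose $N\ge5$. Then $8\mid a$, so $\rho_a\circ g=\rho_a$ by Lemma 8, and (9) gives $\rho_{2a}=0$. By (7), $\phi$ factors through $\mathcal O_{N-1}$, contrary to the choice of $N$.

Thus $N=4$ and $a=4$. Let $r$ be the function attached to $\rho_4$. Then
$$\phi(\beta_4)=r(1),\qquad\phi(\beta_8)=r(1)+r(5),$$
the second by (9). So $\rho_4=0$ by Lemma 8, and (9) gives $\rho_c=0$ for all $c\in4\mathbb Z_2$. Hence $\phi$ factors through $\mathcal O_2$. By (6), $\mathcal O_2$ is generated by $\beta_2$, so $\phi=0$. ∎

### The structure of $\mathcal O_n$

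Let $n\ge3$, so that the group of square classes is $(\mathbb Z/8)^\times$. Let $\chi,\chi'$ be its two characters that take the value $-1$ at $-1$, labelled so that $\chi(3)=-1$ and $\chi'(3)=1$. The map $\Lambda=(\chi\lambda,\chi'\lambda)$ is well defined on oriented chains, and it gives a homomorphism $\Lambda\colon\mathcal O_n\to\mathbb Z^2$.

From $\langle1/a,y,z\rangle=\langle(1-ay)(1-az)(z-y)\rangle$ we compute
$$\lambda\beta_2=3\langle7\rangle-3+\langle3\rangle-\langle5\rangle,\qquad\lambda\beta_4=2\langle5\rangle-2,\qquad\lambda\beta_a=0\ \text{ if }8\mid a.$$
Hence
$$\Lambda\beta_2=(-8,-4),\qquad\Lambda\beta_4=(0,-4).\tag{10}$$

**Proposition 10.** *For $n\ge3$, we have $\mathcal O_n=\mathbb Z\beta_2\oplus\mathbb Z\beta_4\oplus(\mathbb Z/2^{n-3})\beta_8$.*

*Proof.* We first show that $\ker\Lambda$ is a 2-group. Let $H\subset\mathbb Z[T_\infty\times T_0\times T_1]$ be the group (6), and let $\Gamma=\ker(\mathrm{SL}_2(A_n)\to\mathrm{SL}_2(\mathbb F_2))$. An element of $\mathrm{SL}_2(A_n)$ carrying one triple of $T_\infty\times T_0\times T_1$ to another lies in $\Gamma$. So the $\Gamma$-orbits of such triples are distinguished by $\langle x,y,z\rangle$. Since $\Gamma$ is a finite 2-group, taking $\Gamma$-coinvariants is exact after inverting 2. Thus $\lambda$ is injective on $H_\Gamma[\frac12]$.

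The map $\sigma(x,y,z)=(-1/y,-1/x,-1/z)$ preserves $H$. It satisfies $\lambda\sigma=\langle-1\rangle\lambda$, and $\sigma c=-c$ in $\mathcal O_n$. Suppose $c\in H$ and $\Lambda c=0$. Then
$$\lambda(c-\sigma c)=(1-\langle-1\rangle)\lambda c=0.$$
So $c-\sigma c$ has 2-power order in $H_\Gamma$, and $2c$ has 2-power order in $\mathcal O_n$. This proves the claim.

The vectors (10) span a subgroup of index 32 in $\mathbb Z^2$. So the quotient of $\mathcal O_n$ by $\beta_2,\beta_4,\beta_8$ is a finite 2-group, and it is zero by Proposition 9. Therefore $\mathcal O_n=\mathbb Z\beta_2\oplus\mathbb Z\beta_4\oplus\ker\Lambda$, and $\ker\Lambda$ is a cyclic 2-group generated by $\beta_8$.

By Proposition 7, $\operatorname{vol}\beta_8$ has order $2^{n-3}$ in $\mathbb Q_2/2^{n+2}\mathbb Z_2$. This bounds the order of $\beta_8$ from below.

For the upper bound, work in $\mathcal O_{n+1}$. There $\beta_{2^n}\in\ker\Lambda$, so $\beta_{2^n}=m\beta_8$ for some integer $m$. Comparing volumes modulo $2^{n+3}$ gives $\nu(m)+5=n+2$. In $\mathcal O_n$ the octahedron $\beta_{2^n}$ is degenerate, so $m\beta_8=0$ there. Hence $2^{n-3}\beta_8=0$. ∎

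## 6. Proof of Theorem 4

### The group $\mathcal{RP}(A_n)$

Let $E$ be the image of $S_{\mathrm{SL}_2}$ in $\mathcal{RP}(A_n)$, so that $\mathcal{RP}(A_n)/E=\mathcal O_n$. Relations (R0) imply $\psi_i(1)=0$, $2\psi_i(-1)=0$ and $\psi_1(-1)=\psi_2(-1)$.

At $(a,b,u)=(2,2,-1)$, relations (R2) and (R3) have the same left side. Their right sides are
$$(1+\langle-3\rangle)\psi_i(-1)-(1+\langle-1\rangle)\psi_i(3)$$
for $i=1$ and $i=2$ respectively. Subtracting gives $2(\langle3\rangle-1)D=0$, so $\langle3\rangle D=D$. Thus all square classes fix $D$, and $\psi_1=\psi_2=:\psi$.

Relation (R1) with $u=v=1$ gives $\{a,b,1\}=0$. With $(a,b,u,v)=(2,-2,-1,1)$ it then shows that the left side of (R2) vanishes at $(2,-2,-1)$. Hence
$$0=\langle-15\rangle\psi(-\tfrac19)-\langle-1\rangle\psi(\tfrac13)-\langle3\rangle\psi(\tfrac13)+\psi(-1).$$
Here $-15$ is a square, $\langle-1\rangle\psi(\frac13)=\psi(3)$, $\langle3\rangle\psi(\frac13)=-\psi(3)$, and $\psi(-\frac19)=\psi(\frac19)+\psi(-1)$. So $\psi(\frac19)=0$.

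Since $\frac19$ generates $A_n^{\times2}$, the element $\psi(u)$ depends only on $u$ modulo 8. We also have
$$\psi(-3)=\psi(-1)+\psi(\tfrac13)=\psi(-1)+\psi(3),\qquad\langle u\rangle\psi(v)=\psi(uv)-\psi(u).$$
So $E$ is generated as a group by $\psi(3)$, $\psi(-1)$ and $D$.

Now $\lambda\psi(3)=(1+\langle-1\rangle)(\langle3\rangle-1)\neq0$, while $\kappa\psi(-1)$ and $\kappa D$ have orders 2 and 3. Hence
$$E=\mathbb Z\psi(3)\oplus(\mathbb Z/2)\psi(-1)\oplus(\mathbb Z/3)D,$$
and $(\lambda,\kappa)$ is injective on $E$.

By Proposition 10, $2^{n-3}\beta_8$ lies in $E$. It is killed by both $\lambda$ and $\kappa$, so it is zero. The extension of $\mathcal O_n$ by $E$ therefore splits, which gives the stated decomposition.

The values of $\lambda$ on $\psi(3),\beta_2,\beta_4$ are linearly independent, so
$$\mathcal{RP}_1(A_n)=(\mathbb Z/2)\psi(-1)\oplus(\mathbb Z/3)D\oplus(\mathbb Z/2^{n-3})\beta_8.\tag{11}$$

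### The group $\mathcal{RB}(A_n)$

We first show that $\mathcal{RB}(A_n)$ has index at most 2 in $\mathcal{RP}_1(A_n)$.

Let $\mathbb H_j$ be the hyperhomology of $\mathrm{SL}_2(A_n)$ with coefficients in the complex $L_2\to L_1\to L_0$. By (F3), $\mathbb H_1\cong H_1(\mathrm{SL}_2(A_n))$, and there is a natural exact sequence
$$H_3(\mathrm{SL}_2(A_n))\to\mathcal{RP}(A_n)\xrightarrow{\ \delta\ }\mathbb H_2.$$
Thus $\mathcal{RB}(A_n)=\ker\delta$.

Let $B_n\subset\mathrm{SL}_2(A_n)$ be the stabilizer of $\infty$. The hyperhomology spectral sequence and the second part of (F3) give a natural exact sequence
$$H_2(B_n)\to\mathbb H_2\to(L_2)_{\mathrm{SL}_2}.$$
The composite of $\delta$ with the last map is $\lambda$. So $\delta(\mathcal{RP}_1(A_n))$ lies in the image of $H_2(B_n)$. By (11), $\mathcal{RP}_1(A_{n+3})\to\mathcal{RP}_1(A_n)$ is onto. By naturality, $\delta(\mathcal{RP}_1(A_n))$ even lies in the image of $H_2(B_{n+3})$.

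Write $B_N=\{\pm1\}\times B_N'$, where $B'_N=A_N\rtimes C_N$ and $C_N$ is generated by $\operatorname{diag}(5,5^{-1})$. The Künneth formula gives
$$H_2(B_N)=H_2(B'_N)\ \oplus\ \big(H_1(\{\pm1\})\otimes H_1(B'_N)\big).$$
We treat the two summands in turn.

Both $A_N$ and $C_N$ are cyclic. By the Hochschild–Serre spectral sequence, $H_2(B'_N)$ is therefore naturally a quotient of $H_1(C_N,A_N)$. That group is in turn a quotient of
$$H_1(\mathbb Z,A_N)=\ker(24\colon A_N\to A_N)=2^{N-3}A_N.$$
Consequently $H_2(B'_{n+3})\to H_2(B'_n)$ is zero.

The central subgroup $\{\pm1\}$ acts trivially on $L_\bullet$. So multiplication $\{\pm1\}\times\mathrm{SL}_2\to\mathrm{SL}_2$ induces a product $H_1(\{\pm1\})\otimes\mathbb H_1\to\mathbb H_2$. By naturality, its image contains the image of the second Künneth summand. The group $\mathbb H_1$ is cyclic, being a quotient of $\mathrm{SL}_2(\mathbb Z)^{\rm ab}$. So this image has order at most 2, which proves the index bound.

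Now reduce modulo 4. The map
$$\mathcal{RP}_1(A_n)\to\mathcal{RP}_1(\mathbb Z/4)/\mathcal{RB}(\mathbb Z/4)$$
kills $\beta_8$, which becomes degenerate. By (F4) it kills $D$ but not $\psi(-1)$. Its kernel is therefore the index-two subgroup generated by $D$ and $\beta_8$. This kernel contains $\mathcal{RB}(A_n)$, so by the index bound the two are equal.

### The group $\mathcal P(A_n)$

By Corollary 2, $\mathcal P(A_n)\cong\mathbb Z/3\oplus(\mathbb Z/2)^2\oplus Q$, where $Q$ is the group of coinvariants of $\mathcal O_n$ under the square classes. The volume factors through $Q$, so $\beta_8$ still has order $2^{n-3}$ in $Q$.

The quotient of $Q$ by $\beta_8$ is the group of coinvariants of $\Lambda(\mathcal O_n)=8\mathbb Z\oplus4\mathbb Z$. Square classes act on the two summands through $\chi$ and $\chi'$, so this quotient is $(\mathbb Z/2)^2$.

Thus $Q$ is a noncyclic abelian group of order $2^{n-1}$. By Proposition 7, $\operatorname{vol}\beta_4$ has order $2^{n-2}$, so $\beta_4$ has at least that order in $Q$. Hence $Q\cong\mathbb Z/2\oplus\mathbb Z/2^{n-2}$. This completes the proof of Theorem 4. ∎

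**Remark.** By (11) and Proposition 7, the map $(\lambda,\kappa,\operatorname{vol})$ is injective on $\mathcal{RP}(\mathbb Z/2^n)$ for $n\ge3$. These three explicit invariants therefore decide every identity in the group. They also determine its $R$-module structure, since $\lambda$ is $R$-linear and the other two are invariant under square classes.
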